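# Two-scale large deviations and a sharp Rényi bound for the Pitman–Yor process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng proved large deviation principles (LDPs), as θ→∞, for the Pitman–Yor process and for its weights. His rate function for the weights does not depend on α, and he asked whether a stronger LDP would reveal α. We prove a joint LDP for the macroscopic atoms, the atoms of size 1/θ, and the α-diversity. It contains Feng's three theorems, and its rate functions for different α have disjoint effective domains. It also identifies how each deviation of the process occurs. We then prove the upper bound for convex sets at every θ>−α, with the optimal constant θ+α, and find the exact finite-dimensional prefactor. Finally, we show that the process satisfies an LDP if and only if its base measure has compact support.

## 1. Setting and known results

Let $E$ be a Polish space and $\mathcal P(E)$ its probability measures with the weak topology. Fix $\nu\in\mathcal P(E)$, $0\le\alpha<1$ and $\theta>-\alpha$. Let $U_k\sim\mathrm{Beta}(1-\alpha,\theta+k\alpha)$ and $\xi_k\sim\nu$ all be independent. The Pitman–Yor process is
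$$\Xi_\theta=\sum_kX_k\delta_{\xi_k},\qquad X_k=U_k\prod_{j<k}(1-U_j).$$
The sequence $(X_k)$ has the GEM law, and its decreasing rearrangement has the Poisson–Dirichlet law. All LDPs below have speed $\theta\to\infty$.

Write $\langle f,\mu\rangle=\int f\,d\mu$, $\|f\|_\alpha=(\int f^\alpha d\nu)^{1/\alpha}$ and $\|f\|_0=\exp\int\log f\,d\nu$. Let $\mathcal F$ be the set of bounded continuous $f$ with $\inf f>0$.

Feng [8] proved the following for $0<\alpha<1$.

* The GEM and Poisson–Dirichlet laws satisfy LDPs in the product topology, with rate $-\log(1-\sum p_k)$.
* If $E=[0,1]$ and $\nu$ is diffuse with full support, then $\Xi_\theta$ satisfies an LDP with rate
$$\sup_{f\in\mathcal F}\{\log\|f\|_\alpha+1-\langle f,\mu\rangle\}.\tag{1}$$

For $\alpha=0$ see [5, 12, 14]. To my knowledge, these remain the strongest LDPs for these objects in this regime. Later work treats moderate deviations and other parameter limits [10, 11], and hierarchical and annealed Dirichlet processes on compact spaces [9].

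For finite $\theta$, relative entropy bounds for $\alpha=0$ are given in [15, 16]. For $\theta>0$ and $f\in\mathcal F$, the Cifarelli–Regazzini–Tsilevich identity $\mathbb E\langle f,\Xi_\theta\rangle^{-\theta}=\|f\|_\alpha^{-\theta}$ (see [7]) and Markov's inequality give
$$\mathbb P(\langle f,\Xi_\theta\rangle\le t\|f\|_\alpha)\le t^\theta.\tag{2}$$

## 2. New results

### The two-scale LDP

In Theorems 1 and 2, $E$ is compact and $\operatorname{supp}\nu=E$. The measure $\nu$ may have atoms. Put $K=E\times[0,\infty]$ and $K^\circ=E\times(0,\infty)$. We follow three objects.

* The **profile** $M_\theta=\sum_kX_k\delta_{(\xi_k,\theta X_k)}\in\mathcal P(K)$. Its $E$-marginal is $\Xi_\theta$.
* The **list** $A_\theta$ of the pairs $(X_k,\xi_k)$, either in their original (GEM) order or ranked by decreasing weight. It lies in the space $\mathcal A$ of sequences $a=(p_k,z_k)_{k\ge1}$ in $[0,\infty)\times E$, with the product topology. In the ranked case we require $p_1\ge p_2\ge\cdots$.
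* The rescaled **α-diversity**
$$D_\theta=\alpha\Gamma(1-\alpha)\lim_{x\downarrow0}x^\alpha\theta^{-1}\#\{k:\theta X_k>x\}.$$
For $\alpha=0$ we set $D_\theta=1$.

Define measures on $(0,\infty)$ and $K^\circ$ by
$$\lambda(dx)=\frac{x^{-1-\alpha}dx}{\Gamma(1-\alpha)},\qquad\rho_f(dz,dx)=e^{-f(z)x}\nu(dz)\lambda(dx),\qquad\rho=\rho_1.$$
For a finite measure $m$ on $K$, let $m_0$ and $m_\infty$ be its restrictions to $x=0$ and $x=\infty$, viewed as measures on $E$. Let $n_m=x^{-1}m|_{K^\circ}$.

Put $\ell(h)=h\log h-h+1$. Set $\mathcal H(n|\sigma)=\int\ell(dn/d\sigma)\,d\sigma$ if $n\ll\sigma$, and $\mathcal H(n|\sigma)=\infty$ otherwise. Let $\Phi(s)=(s-1-\log s)/\alpha$. For $\alpha=0$ this means $\Phi(1)=0$ and $\Phi=\infty$ elsewhere. Define
$$J_\alpha(s,m)=\Phi(s)+\mathcal H(n_m|s\rho)+m_\infty(E)\quad\text{if }m_0=0,$$
and $J_\alpha(s,m)=\infty$ otherwise.

**Theorem 1.** For either ordering, $Z_\theta=(D_\theta,M_\theta,A_\theta)$ satisfies an LDP on $(0,\infty)\times\mathcal P(K)\times\mathcal A$ with good rate function
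$$I(s,m,a)=\begin{cases}J_\alpha(s,m)&\text{if }\sum_kp_k\delta_{z_k}\le m_\infty,\\ \infty&\text{otherwise.}\end{cases}$$

For $\mu\in\mathcal P(E)$, write the Lebesgue decomposition $\mu=g\nu+\mu_\perp$ and put
$$R_\alpha(\mu)=\frac{1-\alpha}{\alpha}\log\int g^{-\alpha/(1-\alpha)}d\nu,\qquad R_0(\mu)=-\int\log g\,d\nu.$$
This is the Rényi divergence of $\nu$ from $\mu$ of order $1/(1-\alpha)$. When it is finite, define
$$s_\mu=e^{-\alpha R_\alpha(\mu)},\qquad f_\mu=(s_\mu/g)^{1/(1-\alpha)},\qquad m_\mu=s_\mu\,x\rho_{f_\mu}+\mu_\perp\otimes\delta_\infty.$$
We set $f_\mu=0$ on a $\nu$-null set that carries $\mu_\perp$ and contains $\{g=0\}$.

**Theorem 2.**

(a) Contracting Theorem 1 gives the rate $R_\alpha$, which equals (1), for $\Xi_\theta$. It gives the rate $-\log(1-\sum p_k)$ for the weights in either order.

(b) For each $m$, at most one pair $(\alpha,s)$ has $J_\alpha(s,m)<\infty$. Hence the rate functions of $M_\theta$ for different $\alpha$ have disjoint effective domains.

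(c) If $m_0=0$ and the $E$-marginal $\mu$ of $m$ has $R_\alpha(\mu)<\infty$, then
$$J_\alpha(s,m)=R_\alpha(\mu)+\Phi(s/s_\mu)+\mathcal H(n_m|s\rho_{f_\mu})+\langle f_\mu,m_\infty\rangle.\tag{3}$$

(d) Let $C\subset\mathcal P(E)$ be closed, with $\inf_CR_\alpha=\inf_{\operatorname{int}C}R_\alpha=r<\infty$. Conditionally on $\Xi_\theta\in C$, we have $D_\theta\to e^{-\alpha r}$ in probability. If the minimizer $\mu\in C$ is unique, then also $M_\theta\to m_\mu$.

When $E$ is a single point, Theorems 1 and 2(b) concern the weights alone. They give an LDP that strengthens Feng's and detects $\alpha$, as sought in [8, §5]. Theorem 4(c) below shows that refining the topology without rescaling cannot achieve this with a good rate function.

### Sharp bounds

**Theorem 3.** Let $0<\alpha<1$, let $E$ be Polish, and let $\nu$ be arbitrary.

(a) For every $\theta>-\alpha$, every Borel $f\ge0$ with $0<\|f\|_\alpha<\infty$, and every $t>0$,
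$$\mathbb P(\langle f,\Xi_\theta\rangle\le t\|f\|_\alpha)\le t^{\theta+\alpha}.\tag{4}$$
For every closed convex $C\subset\mathcal P(E)$,
$$\mathbb P(\Xi_\theta\in C)\le\exp\{-(\theta+\alpha)\inf_CR_\alpha\}.\tag{5}$$
Unless $\nu$ is a point mass, $\theta+\alpha$ in (5) cannot be increased, even at the cost of a constant prefactor.

(b) Let $B_1,\dots,B_d$ be a Borel partition of $E$, with $d\ge2$ and $\nu_j=\nu(B_j)>0$. For $\theta>d$, the vector $(\Xi_\theta(B_j))_j$ has a continuous density $q_\theta$ on the open simplex, with respect to $dy_1\cdots dy_{d-1}$. For each fixed $y$,
$$q_\theta(y)\sim\Big(\frac{\theta}{2\pi(1-\alpha)}\Big)^{(d-1)/2}\prod_j\sqrt{f_j/y_j}\;e^{-\theta R},$$
where $R=\frac{1-\alpha}\alpha\log\sum_j\nu_j(\nu_j/y_j)^{\alpha/(1-\alpha)}$ and $f_j=(e^{-\alpha R}\nu_j/y_j)^{1/(1-\alpha)}$.

### Necessity of the hypotheses

The τ-topology is generated by the maps $\mu\mapsto\mu(B)$, $B$ Borel. In a finer topology, we require the LDP bounds only for sets in the original Borel σ-field.

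**Theorem 4.** Let $0\le\alpha<1$ and let $E$ be Polish.

(a) $\Xi_\theta$ satisfies an LDP in the weak topology with some rate function, good or not, if and only if $\operatorname{supp}\nu$ is compact.

(b) It satisfies one in the τ-topology if and only if $\operatorname{supp}\nu$ is finite.

(c) Consider the weights, in either order, in $\{p:p_k\ge0,\ \sum p_k\le1\}$. In a topology finer than the product topology, any good rate function for them equals Feng's. In the $\ell^1$ topology, or any finer one, they satisfy no LDP.

**Methods.** Entropy rates with a linear cost for large jumps go back to [13, 14]. A joint microscopic and macroscopic LDP was proved for random graph clusters in [1]. Finite-sample bounds on convex sets are modelled on [4]. Theorem 3(b) uses the classical saddlepoint method, and for $\alpha=1/2$ it agrees with Carlton's explicit density [3]. General large deviation facts are taken from [6].

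## 3. Preliminaries

We use two representations from Pitman and Yor [17] (Propositions 21 and 14, and Kingman's gamma representation for $\alpha=0$). We also use that the GEM sequence is a size-biased ordering of the ranked one [17].

**(G)** Let $\theta>0$. Let $\theta S/\alpha\sim\mathrm{Gamma}(\theta/\alpha)$, with $S=1$ if $\alpha=0$. Given $S$, let $N$ be a Poisson process on $K^\circ$ with intensity $\theta S\rho$, and put $T=\int x\,dN$. List the pairs $(x/T,z)$, $(z,x)\in N$, in ranked or size-biased order. This list has the law of $A_\theta$ and is independent of $T\sim\mathrm{Gamma}(\theta)$.

**(S)** Let $\alpha>0$. Let $\Pi$ be a Poisson process with intensity $\alpha\,\nu\otimes\lambda$, and put $\sigma=\sum_{(z,x)\in\Pi}x\delta_z$ and $V=\sigma(E)$. For $\theta>-\alpha$,
$$\mathbb EF(\Xi_\theta)=\mathbb E[V^{-\theta}F(\sigma/V)]\big/\mathbb EV^{-\theta}.$$
Since $\mathbb Ee^{-\langle u,\sigma\rangle}=e^{-\|u\|_\alpha^\alpha}$, the variable $\langle u,\sigma\rangle$ has the law of $\|u\|_\alpha V$.

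The variables $S$ and $T/\theta$ are exponentially tight in $(0,\infty)$. They satisfy LDPs with rates $\Phi(s)$ and $t-1-\log t$.

Put $\Lambda(\psi)=\int(e^{x\psi}-1)\,d\rho$. For $c>0$,
$$\int xe^{-cx}d\lambda=c^{\alpha-1},\qquad\int(e^{-cx}-e^{-x})\,d\lambda=\frac{1-c^\alpha}{\alpha},$$
where the last expression means $-\log c$ if $\alpha=0$. Suppose $f=f(z)$ is positive $\nu$-a.e. and $f^\alpha\in L^1(\nu)$, or $\log f\in L^1(\nu)$ if $\alpha=0$. Then $\Lambda(1-f)$ converges absolutely, and
$$\Phi(s)-s\Lambda(1-f)=\log\|f\|_\alpha+\Phi(s\|f\|_\alpha^\alpha).\tag{6}$$

Let $\mathcal T$ be the class of bounded Borel $\psi$ on $K$ such that $\psi\le1-\delta$ on $\{x\ge L\}$, for some $\delta\in(0,1)$ and $L<\infty$. Let $H(s,m)=\mathcal H(n_m|s\rho)+m_\infty(E)$ if $m_0=0$, and $H(s,m)=\infty$ otherwise. Thus $J_\alpha=\Phi+H$.

**Lemma 5.** For $s>0$ and finite $m$,
$$H(s,m)=\sup_{\psi\in\mathcal T}\{\langle\psi,m\rangle-s\Lambda(\psi)\},$$
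and continuous $\psi$ suffice. In particular, $H$ is lower semicontinuous.

*Proof.* The inequality $\ge$ follows from $vh-e^v+1\le\ell(h)$ with $v=x\psi$, together with $\psi(\cdot,\infty)\le1$.

For the converse, suppose first that $m$ charges a set $B\subset\{x<L\}$ with $\rho(B\cap K^\circ)=0$. Taking $\psi=c1_B$ and $c\to\infty$ shows that the supremum is infinite.

Otherwise $m_0=0$ and $n_m=sh\rho$ for some $h$. Define
$$h_L=(h\vee L^{-1})\wedge L\ \text{ on }\{L^{-1}\le x\le L\},\qquad h_L=1\ \text{ elsewhere}.\tag{7}$$
Take $\psi=x^{-1}\log h_L$ on $K^\circ$, $\psi=0$ at $x=0$, and $\psi=1-1/L$ at $x=\infty$. This gives the value
$$s\int(h\log h_L-h_L+1)\,d\rho+(1-1/L)m_\infty(E).$$
The integrand is nonnegative because $h_L$ lies between $1$ and $h$, and it tends to $\ell(h)$. Fatou's lemma proves the formula.

Finally, let $\psi\in\mathcal T$ with $|\psi|\le c$ and $c\ge1$. Choose continuous $\psi_j\to\psi$ almost everywhere for the finite measure $m+x\rho$, with $|\psi_j|\le c$. Replace $\psi_j$ by $\psi_j\wedge\omega$, where $\omega(x)$ equals $c$ on $[0,L]$, equals $1-\delta$ on $[L+1,\infty]$, and is linear in between. Since $\psi\le\omega$, convergence is preserved. Dominated convergence now applies to both $\langle\psi_j,m\rangle$ and $\Lambda(\psi_j)$. ∎

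The next lemma is a form of the variational formula for Rényi divergences (compare [2]).

**Lemma 6.** On any Polish space, $R_\alpha(\mu)$ equals (1). If $\alpha>0$, the supremum may also be taken over all bounded Borel $f\ge0$.

*Proof.* For $\alpha=0$ this is the Donsker–Varadhan formula. Let $\alpha>0$. The two suprema agree by bounded $(\mu+\nu)$-a.e. approximation. If $R_\alpha(\mu)<\infty$, Hölder's inequality applied to $f^\alpha=(fg)^\alpha g^{-\alpha}$ gives
$$\|f\|_\alpha\le e^{R_\alpha(\mu)}\langle f,\mu\rangle.\tag{8}$$
Since $\log t\le t-1$, the supremum is at most $R_\alpha(\mu)$.

Conversely, let $f=L\wedge g^{-1/(1-\alpha)}$, redefined as $0$ on a $\nu$-null set carrying $\mu_\perp$. Then $\langle f,\mu\rangle\le F:=\int f^\alpha d\nu$. The test function $f/F$ therefore gives at least $\frac{1-\alpha}\alpha\log F$, which increases to $R_\alpha(\mu)$ as $L\to\infty$. ∎

## 4. Proof of Theorem 1

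Use (G). Let $\mathcal X=(0,\infty)\times\mathcal M\times\mathcal A$, where $\mathcal M$ is the space of nonzero finite measures on $K$ with the weak topology. Define $I$ on $\mathcal X$ by the same formula. Put
$$\hat Z_\theta=(S,\hat M,\hat A),\qquad\hat M=\theta^{-1}xN,$$
where $\hat A$ lists the pairs $(x/\theta,z)$ in the chosen order. We first prove that $\hat Z_\theta$ satisfies the LDP with rate $I$, and then normalize.

**Step 1: upper bound.** Both $\hat M(K)$ and the sum of the weights in $\hat A$ equal $T/\theta$. Since $K$ and $E$ are compact, $\hat Z_\theta$ is exponentially tight. It therefore suffices to find, for each $w=(s,m,a)$ and $c<I(w)$, a neighbourhood of $w$ with probability at most $e^{-\theta c}$ for large $\theta$.

Let $\chi_L(x)=(x-L)_+\wedge1$. The constraint $\sum p_k\delta_{z_k}\le m_\infty$ is equivalent to the closed conditions
$$\sum_{k\le r}p_k\varphi(z_k)-\langle\varphi\chi_L,m\rangle\le0\qquad(r,L\in\mathbb N,\ 0\le\varphi\in C(E)).$$
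At $\hat Z_\theta$, the left side is at most $r(L+1)\|\varphi\|_\infty/\theta$. So a point violating the constraint has a neighbourhood of probability zero for large $\theta$. By Lemma 5, closedness of the constraint also shows that $I$ is lower semicontinuous.

If the constraint holds, write $c=c_1+c_2$ with $c_1<\Phi(s)$ and $c_2<H(s,m)$. Choose an open $G\ni s$ with $\mathbb P(S\in G)\le e^{-\theta c_1}$ for large $\theta$. Choose a continuous $\psi\in\mathcal T$ with $\langle\psi,m\rangle-s\Lambda(\psi)>c_2$. The exponential formula for Poisson processes gives
$$\mathbb E\big[e^{\theta(\langle\psi,\hat M\rangle-S\Lambda(\psi))}\,\big|\,S\big]=1.$$
Hence the neighbourhood $\{s'\in G,\ \langle\psi,m'\rangle-s'\Lambda(\psi)>c_2\}$ has probability at most $e^{-\theta c}$.

**Step 2: reduction of the lower bound.** Let $I(w)<\infty$, write $n_m=sh\rho$, and let $O\ni w$ be open. We may assume that $O$ restricts only the first $r_0$ entries of the list. We claim that we can move $w$ within $O$, increasing $I$ arbitrarily little, so that:

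1. $\log h$ is bounded and vanishes outside a compact subset of $K^\circ$;
2. for some $r\ge r_0$, the weights $p_1,\dots,p_r$ are positive and distinct, all later weights vanish, and $m_\infty=\sum_{k\le r}p_k\delta_{z_k}$.

For the first property, replace $h$ by $h_L$ from (7). Then $\ell(h_L)\le\ell(h)$. Also $xh_L\rho\to xh\rho$ in total variation, because $h_L\le h+1$.

For the second, let $\eta=m_\infty-\sum_{k\le r_0}p_k\delta_{z_k}\ge0$. Increase each $p_k$, $k\le r_0$, by $(r_0+1-k)\varepsilon$. For small $\varepsilon>0$ these weights are positive and distinct, and they remain ordered in the ranked case. Approximate $\eta$ weakly by a finitely supported measure of the same mass. Split its atoms into pieces with distinct masses, all smaller than the first $r_0$ weights. Use these pieces, in decreasing order, as entries $r_0+1,\dots,r$; locations may repeat. Redefine $m_\infty$ accordingly. This increases $I$ by $O(\varepsilon)$ and proves the claim.

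**Step 3: lower bound.** Let $w\in O$ have the two properties. There are $\psi_1=1,\psi_2,\dots,\psi_l\in C(K)$ such that, for small $\delta>0$ and large $\theta$, the following events together imply $\hat Z_\theta\in O$.

* $E_1$: $|S-s|<\delta$.
* $E_2$: $\big|\theta^{-1}\int_{x\le\sqrt\theta}x\psi_i\,dN-S\int x\psi_ih\,d\rho\big|<\delta$ for all $i\le l$.
* $E_3$: $N$ has exactly $r$ points with $x>\sqrt\theta$, one in each of the disjoint boxes $B_k=\{d(z,z_k)<\delta,\ \theta p_k<x<\theta p_k+1\}$.
* $E_4$: these points come first in the list, in the order $B_1,\dots,B_r$.

Condition on $S=s'$, where $|s'-s|<\delta<s/2$. The estimates below are uniform in $s'$. The events $E_2$ and $E_3$ are conditionally independent.

Since $\nu$ has full support, $\rho(B_k)=e^{-\theta p_k+O(\log\theta)}$. Thus
$$\mathbb P(E_3\mid S=s')=e^{-\theta s'\rho(x>\sqrt\theta)}\prod_{k\le r}\theta s'\rho(B_k)=e^{-\theta m_\infty(E)+o(\theta)}.$$

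Let $\mathbb Q$ be the law under which $N$ is Poisson with intensity $\theta s'h\rho$. Then
$$\frac1\theta\log\frac{d\mathbb P(\cdot\mid S=s')}{d\mathbb Q}=-\frac1\theta\int\log h\,dN+s'\int(h-1)\,d\rho.$$
Under $\mathbb Q$, this variable has mean $-s'\int\ell(h)\,d\rho$ and variance $O(1/\theta)$. Since $\int(x+x^2)h\,d\rho<\infty$, Chebyshev's inequality also gives $\mathbb Q(E_2)\to1$. Hence
$$\mathbb P(E_2\mid S=s')\ge\exp\Big\{-\theta s'\int\ell(h)\,d\rho-o(\theta)\Big\}.$$

In the ranked case, $E_3$ implies $E_4$. In the GEM case, $T\le b\theta$ on $E_1\cap E_2\cap E_3$ for a constant $b$. Size-biased sampling then gives $E_4$ conditional probability at least $\prod_{k\le r}(p_k/b)>0$.

Combining these estimates with the LDP for $S$,
$$\liminf\theta^{-1}\log\mathbb P(\hat Z_\theta\in O)\ge-\Phi(s)-(s+\delta)\int\ell(h)\,d\rho-m_\infty(E).$$
Let $\delta\to0$. This proves the LDP for $\hat Z_\theta$, and exponential tightness makes $I$ good.

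**Step 4: normalization.** Let $\mathcal X_1=\{w\in\mathcal X:m(K)=1\}$. Write $m^{(t)}$ for the image of $m$ under $(z,x)\mapsto(z,tx)$. The map
$$\Psi\big(t,(s,m,a)\big)=\big(t^\alpha s,\ t\,m^{(t)},\ (tp_k,z_k)_k\big)$$
is a homeomorphism from $(0,\infty)\times\mathcal X_1$ onto $\mathcal X$, and $\Psi(1,w)=w$.

For $\alpha>0$, the Poisson strong law gives
$$N(x>\varepsilon)\sim\frac{\theta S\varepsilon^{-\alpha}}{\alpha\Gamma(1-\alpha)}\qquad(\varepsilon\downarrow0).$$
So $D_\theta=S(T/\theta)^{-\alpha}$, which also holds for $\alpha=0$. Therefore $\hat Z_\theta=\Psi(T/\theta,Z_\theta)$.

It follows that $(T/\theta,Z_\theta)$ satisfies an LDP with good rate $I\circ\Psi$. By contraction, $Z_\theta$ satisfies one with some good rate $I'$. Now $Z_\theta$ is a function of $A_\theta$, so it is independent of $T$. Rate functions are determined by the probabilities of small product neighbourhoods [6, Theorem 4.1.18], and hence
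$$I(\Psi(t,w))=t-1-\log t+I'(w).$$
Taking $t=1$ gives $I'=I$ on $\mathcal X_1$. ∎

## 5. Proof of Theorem 2

**(c)** Write $f=f_\mu$. The definitions give
$$g=s_\mu f^{\alpha-1}\ \ \nu\text{-a.e.},\qquad\|f\|_\alpha=e^{R_\alpha(\mu)},\qquad\langle f,\mu\rangle=1.$$
The measures $\rho$ and $\rho_f$ are equivalent, so both sides of (3) are infinite unless $n_m=sh\rho$ for some $h$. With $k=e^{(1-f)x}$,
$$\ell(h)=k\,\ell(h/k)+h\log k-(k-1).$$
The last two terms are $\rho$-integrable. Integrating against $s\rho$ gives
$$\mathcal H(n_m|s\rho)=\mathcal H(n_m|s\rho_f)+\int_{K^\circ}(1-f)\,dm-s\Lambda(1-f).$$
Since $\int_K(1-f)\,dm=0$, the middle term equals $\langle f,m_\infty\rangle-m_\infty(E)$. Adding $\Phi(s)+m_\infty(E)$ and using (6) gives (3).

**(a)** The zero list always satisfies the constraint, so $(D_\theta,M_\theta)$ has rate $J_\alpha$. Let $m$ have marginal $\mu$. Apply Lemma 5 with $\psi=1-f$, $f\in\mathcal F$. Then (6) and Lemma 6 give $J_\alpha(s,m)\ge R_\alpha(\mu)$.

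If $R_\alpha(\mu)<\infty$, then $m_\mu$ has marginal $s_\mu f_\mu^{\alpha-1}\nu+\mu_\perp=\mu$. By (3), equality holds exactly at $(s_\mu,m_\mu)$. So the rate for $\Xi_\theta$ is $R_\alpha$.

For the weights, put $q=\sum p_k$, so that the constraint forces $m_\infty(E)\ge q$. Given $c>0$, take $\psi=1-c$ for $x<\infty$ and $\psi=1-\delta$ at $x=\infty$, and let $\delta\downarrow0$. Lemma 5 and (6) give
$$I\ge\log c+1-c(1-q).$$
Optimizing over $c$ gives $I\ge-\log(1-q)$. For $q<1$, equality holds at
$$c=(1-q)^{-1},\qquad s=c^{-\alpha},\qquad m=s\,x\rho_c+\sum_kp_k\delta_{(z_k,\infty)}.$$

**(b)** We have $\ell(h)\ge(\sqrt h-1)^2$. So $J_\alpha(s,m)<\infty$ implies that $n_m$ is at finite Hellinger distance from $s\rho$. For two different pairs $(\alpha,s)$, consider the densities $s\,x^{-1-\alpha}e^{-x}/\Gamma(1-\alpha)$. Neither is integrable at $0$, and their ratio has a limit different from $1$ there. Their Hellinger distance is therefore infinite. The triangle inequality gives the claim.

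**(d)** By (a), $\mathbb P(\Xi_\theta\in C)=e^{-\theta r+o(\theta)}$. Consider the closed set of pairs $(s,m)$ whose marginal lies in $C$. By the proof of (a), the minimizers of $J_\alpha$ on this set are the pairs $(e^{-\alpha r},m_\mu)$ with $\mu\in C$ and $R_\alpha(\mu)=r$. Since $J_\alpha$ is good, removing an open neighbourhood of the minimizers leaves a closed set on which $\inf J_\alpha>r$. The upper bound finishes the proof. ∎

**Example: a condensation transition.** Let $\nu$ be uniform on $[0,1]$, let $\alpha>0$, and put $u_c=\alpha/(1+\alpha)$. Condition on $\int z\,d\Xi_\theta\le u$, where $0<u\le u_c$. By (8) with $f(z)=z$, and its equality case, the unique minimizer is
$$\mu=(1+\alpha)u\,z^{\alpha-1}dz+(1-u/u_c)\delta_0.$$
Its rate $-\log u-\alpha^{-1}\log(1+\alpha)$ is continuous in $u$, so (d) applies. Thus $D_\theta\to(1+\alpha)u^\alpha$, and a fraction $1-u/u_c$ of the mass moves to weights much larger than $1/\theta$.

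## 6. Proof of Theorem 3

**Inequality (4).** Use (S). Put $\kappa=\theta+\alpha$, $u=f/(t\|f\|_\alpha)$ and $V'=\langle u,\sigma\rangle$. Then $V'$ has the law of $V/t$, and the probability in (4) equals
$$\mathbb E[V^{-\theta};V'\le V]\big/\mathbb EV^{-\theta}.$$
Write $V^{-\theta}=\sum_{(z,x)\in\Pi}xV^{-\theta-1}$ and put $c_\alpha=\alpha/\Gamma(1-\alpha)$. Mecke's formula gives
$$\mathbb E[V^{-\theta};V'\le V]=c_\alpha\,\mathbb E\int_E\int_0^\infty x^{-\alpha}(V+x)^{-\theta-1}\mathbf 1\{V'+xu(z)\le V+x\}\,dx\,\nu(dz).$$
Substitute $w=V+x$ and let $V^*=\max(V,V')$. The indicator forces $w\ge V^*$, and there $(w-V)^{-\alpha}\le(w-V^*)^{-\alpha}$. With $b=\int_1^\infty(w-1)^{-\alpha}w^{-\theta-1}dw<\infty$, we obtain
$$\mathbb E[V^{-\theta};V'\le V]\le c_\alpha b\,\mathbb E(V^*)^{-\kappa}\le c_\alpha b\,\mathbb E(V')^{-\kappa}=t^\kappa c_\alpha b\,\mathbb EV^{-\kappa}.$$
The same Mecke formula without the indicator gives $\mathbb EV^{-\theta}=c_\alpha b\,\mathbb EV^{-\kappa}$. This proves (4).

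**Inequality (5).** The closed convex hull of a compact subset of $\mathcal P(E)$ is tight, hence compact. By inner regularity we may therefore assume that $C$ is compact and nonempty.

The expression in (1) is continuous and affine in $\mu$, and continuous and concave in $f$ for the supremum norm. Let $r<\inf_CR_\alpha$. By Lemma 6 and Sion's minimax theorem, some $f\in\mathcal F$ satisfies
$$\log\|f\|_\alpha+1-v>r,\qquad v=\max_{\mu\in C}\langle f,\mu\rangle.$$
Since $\log v\le v-1$, we get $v\le e^{-r}\|f\|_\alpha$. By (4), $\mathbb P(\Xi_\theta\in C)\le e^{-\kappa r}$. Let $r\uparrow\inf_CR_\alpha$.

**Optimality.** Choose a closed $B$ with $0<\nu(B)<1$. The set $C_\varepsilon=\{\mu:\mu(B)\ge1-\varepsilon\}$ is closed and convex. By (8) with $f=1_{B^c}$,
$$\inf_{C_\varepsilon}R_\alpha\ge\log(1/\varepsilon)+\alpha^{-1}\log\nu(B^c).$$
On the other hand,
$$\mathbb P(\Xi_\theta\in C_\varepsilon)\ge\nu(B)\,\mathbb P(U_1\ge1-\varepsilon)\ge c\,\varepsilon^{\theta+\alpha}$$
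with $c>0$ independent of $\varepsilon$. Letting $\varepsilon\to0$ excludes every larger constant.

**Part (b).** Use (G), and put $Y=(T\,\Xi_\theta(B_j))_{j\le d}$. Conditioning on $S$ and continuing analytically gives
$$\mathbb Ee^{\sum_j(1-c_j)Y_j}=\Big(\sum_j\nu_jc_j^\alpha\Big)^{-\theta/\alpha}\qquad(\operatorname{Re}c_j>0).$$
Note that $y_jf_j=e^{-\alpha R}\nu_jf_j^\alpha$ and $\sum_jy_jf_j=1$. Define a probability measure by $d\mathbb Q=e^{\sum(1-f_j)Y_j+\theta R}d\mathbb P$. Under $\mathbb Q$, the characteristic function of $Y$ is $e^{\theta L(u)}$, where
$$L(u)=-\frac1\alpha\log\sum_jy_jf_j(1-iu_j/f_j)^\alpha=i\,u\cdot y-\tfrac12u^{\mathsf T}\Sigma u+O(|u|^3).$$
Here $\Sigma=(1-\alpha)\operatorname{diag}(y_j/f_j)+\alpha yy^{\mathsf T}$, so $\det\Sigma=(1-\alpha)^{d-1}\prod_jy_j/f_j$.

For real $v$,
$$\operatorname{Re}(1-iv)^\alpha-1=\alpha\int(1-\cos vx)e^{-x}d\lambda\ge c\min(v^2,|v|^\alpha).$$
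Hence $|e^{L(u)}|\le(1+c'|u|^2)^{-1/2}$ for some $c'>0$. For $\theta>d$, Fourier inversion shows that $Y$ has a continuous density. Substitute $u=v/\sqrt\theta$. The bound $(1+c'|v|^2/\theta)^{-\theta/2}$ decreases in $\theta$, so dominated convergence applies. The $\mathbb Q$-density of $Y$ at $\theta y$ is thus asymptotic to $(2\pi\theta)^{-d/2}(\det\Sigma)^{-1/2}$.

The $\mathbb P$-density $p_Y(\theta y)$ is $e^{-\theta R}$ times the $\mathbb Q$-density, because $\sum(1-f_j)y_j=0$. Independence of $T$ and $\Xi_\theta$ gives $p_Y(ty)=\gamma_\theta(t)\,t^{1-d}q_\theta(y)$, where $\gamma_\theta$ is the $\mathrm{Gamma}(\theta)$ density. Take $t=\theta$ and use $\gamma_\theta(\theta)\sim(2\pi\theta)^{-1/2}$. ∎

## 7. Proof of Theorem 4

**Lemma 7.** If $\operatorname{supp}\nu$ is infinite and $\theta>0$, then $R_\alpha(\Xi_\theta)=\infty$ almost surely.

*Proof.* Choose disjoint Borel sets $B_1,B_2,\dots$ with $\nu_j=\nu(B_j)>0$.

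Let $\alpha>0$ and $\beta=\alpha/(1-\alpha)$. In (S), $\sigma(B_j)=\nu_j^{1/\alpha}V_j$, where the $V_j$ are i.i.d., positive and finite. For $\mu=\sigma/V$, Jensen's inequality gives
$$\int g^{-\beta}d\nu\ge\sum_j\nu_j^{1+\beta}\mu(B_j)^{-\beta}=V^\beta\sum_jV_j^{-\beta}=\infty\quad\text{a.s.}$$
The law of $\Xi_\theta$ is absolutely continuous with respect to that of $\sigma/V$, so the claim follows.

Let $\alpha=0$. In (G), the variables $G_j=T\,\Xi_\theta(B_j)$ are independent with laws $\mathrm{Gamma}(\theta\nu_j)$. They satisfy
$$\mathbb P(G_j\le e^{-1/\nu_j})\ge e^{-1-\theta}/\Gamma(1+\theta\nu_j).$$
Since $\nu_j\to0$, the Borel–Cantelli lemma gives $\limsup_j\nu_j\log(\nu_j/\Xi_\theta(B_j))\ge1$ a.s. But if $R_0(\mu)<\infty$, then $\log g\in L^1(\nu)$, and Jensen's inequality gives
$$\nu_j\log\frac{\nu_j}{\mu(B_j)}\le-\int_{B_j}\log g\,d\nu\to0.\qquad∎$$

**Sufficiency in (a) and (b).** Apply Theorem 2(a) on the closed subset $\mathcal P(\operatorname{supp}\nu)$. When the support is finite, the two topologies agree on this subset.

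**Necessity.** Suppose an LDP holds in either topology, with rate $I'$. Apply its lower bound to the open sets $\{\mu':\langle f,\mu'\rangle<v\}$, where $f\in\mathcal F$ and $v>\langle f,\mu\rangle$. Then (2) and Lemma 6 give $I'(\mu)\ge R_\alpha(\mu)$.

Suppose also that the support condition fails. Choose sets $B_j$ of positive $\nu$-measure as follows.

* In (a), take $z_j\in\operatorname{supp}\nu$ with no convergent subsequence, and let $B_j$ be the ball of radius $1/j$ about $z_j$. Each compact subset of $E$ meets only finitely many $B_j$.
* In (b), take the $B_j$ disjoint.

For fixed $j$,
$$\mathbb P(\Xi_\theta(B_j)\ge\tfrac12)\ge\nu(B_j)\,\mathbb P(U_1\ge\tfrac12)=2^{-\theta+o(\theta)}.$$
By Lemma 7 and inner regularity, there are $\theta_j\ge j$ and weakly compact sets
$$F_j\subset\{\mu:\mu(B_j)\ge\tfrac12,\ R_\alpha(\mu)=\infty\}\quad\text{with}\quad\mathbb P(\Xi_{\theta_j}\in F_j)\ge3^{-\theta_j}.$$

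We claim that the Borel set $F=\bigcup_jF_j$ is closed. In (a), a convergent sequence in $F$ is tight, so one compact set has mass greater than $1/2$ under all its terms. The sequence therefore lies in finitely many $F_j$, and its limit lies in $F$. In (b), every $\mu$ has a τ-neighbourhood of the form $\{\mu':\mu'(\bigcup_{j\ge n}B_j)<1/2\}$. This meets only finitely many of the closed sets $F_j$, so again $F$ is closed.

Now $I'=\infty$ on $F$, whereas $\limsup\theta^{-1}\log\mathbb P(\Xi_\theta\in F)\ge-\log3$. This contradicts the upper bound.

**(c)** For the first statement, apply the contraction principle to the identity map and use uniqueness of the rate function in the product topology.

For the second, apply the lower bound to product-open neighbourhoods. This shows that any rate function in a finer topology is at least $-\log(1-\sum p_k)$. It is thus infinite on $\{\sum p_k=1\}$. That set is $\ell^1$-closed and has probability one, which contradicts the upper bound. ∎

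## References

1. L. Andreis, W. König, R. Patterson, A large-deviations principle for all the cluster sizes of a sparse Erdős–Rényi graph, *Random Structures Algorithms* 59 (2021).
2. J. Birrell, P. Dupuis, M. Katsoulakis, L. Rey-Bellet, J. Wang, Variational representations and neural network estimation of Rényi divergences, *SIAM J. Math. Data Sci.* 3 (2021).
3. M. Carlton, A family of densities derived from the three-parameter Dirichlet process, *J. Appl. Probab.* 39 (2002).
4. I. Csiszár, Sanov property, generalized I-projection and a conditional limit theorem, *Ann. Probab.* 12 (1984).
5. D. Dawson, S. Feng, Asymptotic behavior of the Poisson–Dirichlet distribution for large mutation rate, *Ann. Appl. Probab.* 16 (2006).
6. A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
7. E. Dolera, S. Favaro, The variance of the Pitman–Yor process: Cifarelli–Regazzini-type identities and inversion formulas, arXiv:2608.10215.
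8. S. Feng, Large deviations for Dirichlet processes and Poisson–Dirichlet distribution with two parameters, *Electron. J. Probab.* 12 (2007); arXiv:math/0611706.
9. S. Feng, Hierarchical Dirichlet process and relative entropy, *Electron. Commun. Probab.* 28 (2023); Unconditional large deviation principles for Dirichlet posterior and Bayesian bootstrap, *Ann. Appl. Probab.* 35 (2025).
10. S. Feng, F. Gao, Asymptotic results for the two-parameter Poisson–Dirichlet distribution, *Stochastic Process. Appl.* 120 (2010).
11. S. Feng, F. Gao, Y. Zhou, Limit theorems associated with the Pitman–Yor process, *Adv. Appl. Probab.* 49 (2017).
12. A. Ganesh, N. O'Connell, A large-deviation principle for Dirichlet posteriors, *Bernoulli* 6 (2000).
13. C. Léonard, Large deviations for Poisson random measures and processes with independent increments, *Stochastic Process. Appl.* 85 (2000).
14. J. Lynch, J. Sethuraman, Large deviations for processes with independent increments, *Ann. Probab.* 15 (1987).
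15. P. Perrault, Perturbed Kullback–Leibler deviation bounds for Dirichlet processes, arXiv:2503.17255.
16. P. Perrault, D. Belomestny, P. Ménard, É. Moulines, A. Naumov, D. Tiapkin, M. Valko, A new bound on the cumulant generating function of Dirichlet processes, arXiv:2409.18621.
17. J. Pitman, M. Yor, The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator, *Ann. Probab.* 25 (1997).
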